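# Exotic baryon width in QCD sum rules: the leading term for an arbitrary current

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading perturbative term of the sum rule for the decay $\Theta^+\to NK$ is found for any local pentaquark current, with or without derivatives. In the decay region its spectral density is that of the bare diagram multiplied by a one-loop anomalous dimension. This term is of order $\alpha_s$ and contains no quark condensate, so chirality gives no general suppression of the sum rule. For isoscalar spin-1/2 currents without derivatives the coefficient is calculated explicitly, and its maximum over all such currents is found.

&nbsp;

This paper deals with the width of the exotic baryon $\Theta^+=uudd\bar s$. The state was predicted in the chiral soliton model [1] and reported near 1.54 GeV in 2003 [2]. Later experiments did not establish it. If it exists, $KN$ data require a width of about 1 MeV or less [3], and new searches are still being proposed [4].

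Ioffe and Oganesian [5] and Oganesian [6] suggested a general reason for such a small width. They argued that, for any current without derivatives, the three-point correlator describing the decay vanishes in the chirally symmetric limit. They also observed that it has a cut in the pentaquark channel only if a hard gluon is exchanged. This gave $\Gamma\sim\alpha_s^2\langle\bar qq\rangle^2$. The terms $\alpha_s\langle\bar qq\rangle$ and $\alpha_s\langle\bar qq\rangle^3$ were later evaluated for one current, the first of them numerically [7].

Other calculations, such as [8], use diagrams without a hard gluon. Lucha and Melikhov [9] stressed that these disappear after the Borel transformation in the exotic channel, and called for a calculation at order $\alpha_s$ (see also [10]). That order is known for pentaquark two-point functions [11]. We know of no earlier calculation of the perturbative $\alpha_s$ term of the three-point function.

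Here this term is obtained from conformal symmetry. The idea has two antecedents. Caron-Huot and Wilhelm [12] related the phases of form factors to anomalous dimensions. The special properties of "extremal" correlators, in which one dimension is the sum of the other two, are known from supersymmetric theories [13].

The paper is organized as follows. In Part 1 we find the spectral density for an arbitrary current, Eq. (8), and show that the chirality argument removes only half of the kinematical structures. In Part 2 we give the Borel sum rule in closed form for spin-1/2 currents without derivatives, Eq. (11). In Part 3 we go through all isoscalar currents of this kind and find the largest coupling they can give, Eq. (18).

## Part 1.

We work in Euclidean space with massless quarks. Consider the correlator

$$
G_\mu(x,z)=\langle \eta_n(x)\,j_\mu(z)\,\bar\eta_\Theta(0)\rangle ,\qquad 
\Pi_\mu=\int d^4x\,d^4z\;e^{ip_2x+iqz}\,G_\mu . \tag{1}
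$$

Here $\eta_n=\varepsilon^{abc}(d^aC\gamma_\mu d^b)\gamma_5\gamma_\mu u^c$ is the neutron current [14] and $j_\mu=\bar s\gamma_\mu\gamma_5u$. We put $p_1=p_2+q$ and $y=x-z$. The current $\eta_\Theta$ is any gauge-invariant local operator made of $uudd\bar s$ and $k$ covariant derivatives. Gluon fields are included as commutators of derivatives. Spin and isospin are arbitrary. We study the perturbative part of (1), that is, the coefficient of the unit operator.

For each invariant amplitude define the Borel transform $B$ and the spectral density $\rho$ by

$$
\Pi=\int_0^\infty d^3\tau\;e^{-\tau_1p_1^2-\tau_2p_2^2-\tau_3q^2}B(\tau),\qquad 
B(\tau)=\int_0^\infty d^3s\;e^{-\tau\cdot s}\rho(s). \tag{2}
$$

Here $\tau_i=1/M_i^2$, and terms polynomial in any of the three invariants are dropped. The masses of a state that can decay lie in the region $\sqrt{s_1}>\sqrt{s_2}+\sqrt{s_3}$, which we call the decay region.

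Let us first see what chirality implies. The fields $q_L$ and $\bar q_R\equiv(q_R)^\dagger$ carry an undotted spinor index. The fields $q_R$ and $\bar q_L$ carry a dotted one, and a derivative carries one of each. Take a chiral component of (1) with $N$ undotted indices in all. It contains five fields $\bar q$, so the transformation $q_L\to-q_L$ multiplies it by $(-1)^{N+k+5}$. In perturbation theory this factor must be $+1$. The rotation $x\to-x$ multiplies the same component by $(-1)^N$. Therefore

$$
G_\mu(-x,-z)=(-1)^{k+1}G_\mu(x,z). \tag{3}
$$

For $k=0$ this forbids structures with an even number of momenta, among them the structure $\hat p\,p_\mu$ used in [6, 7]. Structures with an odd number of momenta are allowed.

In the bare diagram $G^0$ no line joins $x$ and $z$, because $\eta_n$ and $j_\mu$ cannot be contracted. So $G^0$ is a sum of polynomials divided by powers of $x^2$ and $z^2$. Its Fourier transform is polynomial in $p_1^2$. This is the absence of a cut noted in [6].

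At order $\alpha_s$ we use the following known fact [15]: in massless QCD, conformal symmetry of gauge-invariant correlators is broken only by terms proportional to the $\beta$ function. In (1) these begin at order $\alpha_s^2$, since the bare diagram has no gluon line. Through first order we may therefore write

$$\eta_\Theta=\sum_i D_iO_i,$$

where the $O_i$ are conformal primary operators with anomalous dimensions $\delta_i$, and the $D_i$ are polynomials in the total derivative. The operator $\hat\delta\eta_\Theta=\sum_i\delta_iD_iO_i$ is the result of acting on $\eta_\Theta$ with the one-loop anomalous dimension matrix. Total derivatives only multiply $\Pi_\mu$ by $p_1$, so it is enough to treat one primary $O$, again with $k$ derivatives.

The currents $\eta_n$ and $j_\mu$ are primary, with dimensions $\Delta_n=9/2+\delta_n$ and $\Delta_j=3+\delta_j$. For the axial current $\delta_j=0$. The three-point function of primaries has the form [16]

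$$
G_\mu=\frac{\hat x}{(x^2)^{\Delta_n+1/2}}\,\frac{I_{\mu\nu}(z)}{(z^2)^{\Delta_j}}\,C_\nu(Y),\qquad 
Y=\frac{x}{x^2}-\frac{z}{z^2},\qquad Y^2=\frac{y^2}{x^2z^2}. \tag{4}
$$

Here $I_{\mu\nu}(z)=\delta_{\mu\nu}-2z_\mu z_\nu/z^2$. The function $C_\nu$ is covariant and homogeneous of degree $k+\delta$, where $\delta=\delta_O-\delta_n-\delta_j$.

Such a function is a sum of homogeneous polynomials times powers of $Y^2$. By (3), $C_\nu(-Y)=(-1)^kC_\nu(Y)$, so the degrees of these polynomials have the parity of $k$. Hence $C_\nu$ equals $(Y^2)^{\delta/2}$ times a polynomial divided by an integer power of $Y^2$. Expanding (4) to first order gives

$$
G=G^0+\frac{\delta}{2}\,G^0\ln y^2+(c\ln x^2+c'\ln z^2)\,G^0+R , \tag{5}
$$

where $c,c'$ are constants and $R$ is a sum of polynomials divided by integer powers of $x^2$, $z^2$ and $y^2$.

All these terms can be transformed with one formula. Write each factor of $(y^2)^{-a_1}(z^2)^{-a_2}(x^2)^{-a_3}$ as $X^{-a}=\int dt\,t^{a-1}e^{-tX}/\Gamma(a)$. The Gaussian integral over $x$ and $z$ is

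$$
\frac{\pi^4}{D^2}\exp\Big(-\frac{t_1p_1^2+t_2p_2^2+t_3q^2}{4D}\Big),\qquad D=t_1t_2+t_2t_3+t_3t_1 .
$$

Put $t_i=\tau_i/4E$, with $E=\tau_1\tau_2+\tau_2\tau_3+\tau_3\tau_1$. Then $D=1/16E$, the Jacobian is $(4E)^{-3}$, and

$$
B=\pi^4\,4^{4-A}\,E^{2-A}\prod_{i=1}^3\frac{\tau_i^{a_i-1}}{\Gamma(a_i)},\qquad A=a_1+a_2+a_3 . \tag{6}
$$

This extends to all $a_i$ by analytic continuation, since the ultraviolet divergences are contact terms. Logarithms are obtained by differentiating in $a_i$.

We also need the Riesz formula

$$
E^{-\nu}={\rm const}\int_{\Lambda>0,\ s_i>0}d^3s\;e^{-\tau\cdot s}\Lambda^{\nu-3/2},\qquad 
\Lambda=\Big(\sum s_i\Big)^2-2\sum s_i^2,\qquad \nu>\tfrac12 . \tag{7}
$$

It holds because $E$ and $\Lambda$ are mutually inverse quadratic forms of signature $(+,-,-)$, so invariance and homogeneity fix the integral. The condition $\Lambda\ge0$ means that the $\sqrt{s_i}$ obey the triangle inequalities. This cone does not meet the decay region.

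Leave aside the polynomial numerators in (5) for a moment. There are three cases.

1. Suppose some $a_i$ is a non-positive integer and there is no logarithm of that distance. Then (6) vanishes. This removes $G^0$, the terms with $\ln x^2$ and $\ln z^2$, and part of $R$.

2. Suppose all $a_i$ are positive integers. Then (6) is a polynomial times $E^{-\nu}$ with $\nu\ge1$. By (7) its density is confined to $\Lambda\ge0$. This removes the rest of $R$ from the decay region.

3. The term $\ln y^2\,(z^2)^{-a_2}(x^2)^{-a_3}$ has $B=-W/\tau_1$, where
$$W=\pi^44^{4-A}E^{2-A}\frac{\tau_2^{a_2-1}\tau_3^{a_3-1}}{\Gamma(a_2)\Gamma(a_3)},\qquad A=a_2+a_3 .$$
The density of $W$ lies in $\Lambda\ge0$, and the factor $1/\tau_1$ integrates it over $s_1$ from zero. In the decay region this integral covers the whole support. It is therefore independent of $s_1$, and its Laplace transform in $s_2,s_3$ is
$$W\big|_{\tau_1=0}=\frac{\pi^24^{2-a_3}\tau_2^{1-a_3}}{\Gamma(a_3)}\cdot\frac{\pi^24^{2-a_2}\tau_3^{1-a_2}}{\Gamma(a_2)} .$$
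This is the double Borel transform of the same term without the logarithm.

The density of $\ln p_1^2$ is $-1$. So in the decay region a factor $\ln y^2$ is equivalent to a factor $\ln p_1^2$.

Now restore the numerators. They are derivatives with respect to the momenta and act locally on the densities, so they preserve equality in an open region. A derivative acting on $\ln p_1^2$ gives a pole at $p_1^2=0$, which lies outside the decay region. Thus the equivalence holds for the whole of (5).

We arrive at the following result. *For any local pentaquark current, in the decay region,*

$$
\rho(s_1,s_2,s_3)=-\frac12\,\rho_0\big[(\hat\delta-\delta_n-\delta_j)\,\eta_\Theta\big]+O(\alpha_s^2). \tag{8}
$$

*Here $\rho_0[\eta]$ is the double spectral density in $p_2^2$ and $q^2$ of the bare diagram with the current $\eta$, taken at $p_1^2=-s_1$.*

The four-loop diagrams with a hard gluon are thus reduced to a one-loop renormalization constant. (The proof applies equally to the other spin-1/2 nucleon current and to the pseudoscalar kaon current. It uses only that these currents are primary and cannot be contracted with each other.)

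## Part 2.

A Borel sum rule also needs the density in the cone $\Lambda\ge0$. For spin-1/2 currents without derivatives, of any isospin, this follows from conservation of the axial current.

Introduce the spin-1/2 part of the product of the two final-state currents,

$$\eta_{NK}=\tfrac14\gamma_\nu j_\nu\,\eta_n .$$

Multiplying $\eta_\Theta$ by $\gamma_5$ if necessary, we give it the parity of $\eta_{NK}$. The bare two-point function defines a scalar product of currents:

$$\langle\eta(x)\bar\eta'(0)\rangle=(\eta,\eta')\,\frac{\hat x}{(x^2)^8}.$$

For $k=0$ the function $C_\nu$ in (4) is even, so

$$
C_\nu=(Y^2)^{\delta/2}\Big(c_1\gamma_\nu+c_2\frac{Y_\nu\hat Y}{Y^2}\Big). \tag{9}
$$

Current conservation reads $\partial C_\nu/\partial Y_\nu=0$, which gives $\delta\,c_1+(3+\delta)c_2=0$. The limit $z\to x$ of the bare diagram gives $c_1=-(\eta_{NK},O)$ at lowest order.

Now use the identities

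$$I_{\mu\nu}\gamma_\nu=-\frac{\hat z\gamma_\mu\hat z}{z^2},\qquad 2Y_\nu\hat Y=Y^2\gamma_\nu+\hat Y\gamma_\nu\hat Y,\qquad \hat Y=-\hat x^{-1}\hat y\hat z^{-1}=-\hat z^{-1}\hat y\hat x^{-1}.$$

The terms of order $\alpha_s$ that are singular in $y^2$ become

$$
G_\mu^{\rm sing}=\frac{\kappa}{2(x^2)^5(z^2)^3}\left[\ln y^2\;\frac{\hat x\hat z\gamma_\mu\hat z}{z^2}-\frac13\,\frac{\hat y\gamma_\mu\hat y\hat x}{y^2}\right],\qquad 
\kappa=\big(\eta_{NK},(\hat\delta-\delta_n)\eta_\Theta\big). \tag{10}
$$

No other terms survive the Borel transformation.

We keep the structures with three momenta, $q_\mu S$ and $(p_1+p_2)_\mu S$, where $S=\frac12[\hat p_2,\hat q]$. They come from the parts $2z_\mu\hat x\hat z$ and $2y_\mu\hat y\hat x$ of the two numerators, by the substitution

$$x\to2i(\tau_1p_1+\tau_2p_2),\qquad z\to2i(\tau_1p_1+\tau_3q),\qquad y\to2i(\tau_2p_2-\tau_3q).$$

The antisymmetric parts of $\hat x\hat z$ and $\hat y\hat x$ both become $-4ES$. By (6), the scalar factor of the first term in (10) has the transform

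$$W_1=-\frac{\pi^4\,\tau_2^3\tau_3^4}{4^5\,3!\,4!\;\tau_1E^7}.$$

That of the second term, including the factor $-1/3$, is $W_1\tau_1/\tau_2$. Adding the two terms, we get

$$
B_\mu=\frac{i\pi^4\kappa}{18432}\;\frac{\tau_2^3\tau_3^4}{\tau_1E^6}\left[\tau_1(p_1+p_2)_\mu+\tau_3\Big(1-\frac{\tau_1}{\tau_2}\Big)q_\mu\right]S+\dots \tag{11}
$$

On the physical side, let $\lambda_\Theta$, $\lambda_n$ and $f_K$ be the couplings of the three currents to their ground states, and let $g$ be the $\Theta nK^+$ coupling. Up to a phase, the residue of the triple pole is

$$\lambda_\Theta\lambda_nf_K\,g\;q_\mu(m+i\hat p_2)(\pm m_\Theta+i\hat p_1),$$

where the sign depends on the parity of $\Theta^+$. For either parity it contains $q_\mu S$. If $B_q$ is the coefficient of this structure in (11), the sum rule is, again up to a phase,

$$
\lambda_\Theta\lambda_nf_K\,g\;e^{-\tau_1m_\Theta^2-\tau_2m^2-\tau_3m_K^2}+\text{higher states}=B_q+\text{power corrections}. \tag{12}
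$$

The constant $g$ is the one studied in [6, 7], where it enters through $f_Kg=(m_\Theta+m)g^A_{\Theta n}$. *Whenever $\kappa\ne0$, this constant obeys a sum rule whose leading term is of order $\alpha_s$ and contains no condensate.*

The residues can be removed with the bare two-point functions. Let $n_\Theta=(\eta_\Theta,\eta_\Theta)$. Let $n_n=24/\pi^6$ and $n_j=3/\pi^4$ be the magnitudes of the coefficients of $\hat x/(x^2)^5$ and $I_{\mu\nu}/(x^2)^3$ in the neutron and axial correlators. The Borel transforms of the structures $\hat p$, $\hat p$ and $q_\mu q_\nu$ are

$$
B_\Theta=\frac{\pi^2n_\Theta}{2^{11}\,7!\,\tau^6},\qquad B_n=\frac{\pi^2n_n}{768\,\tau^3},\qquad B_K=\frac{\pi^2n_j}{12\,\tau}.
$$

The last two are the familiar $M^6/32\pi^4$ and $M^2/4\pi^2$. Define

$$
g^2(\tau)\equiv\frac{|B_q|^2}{B_\Theta(2\tau_1)B_n(2\tau_2)B_K(2\tau_3)}
=286720\,\pi^2\,\frac{|\kappa|^2}{n_\Theta n_nn_j}\,F,\qquad 
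F=\frac{\tau_1^4\tau_2^7\tau_3^{11}(\tau_2-\tau_1)^2}{E^{12}} . \tag{13}
$$

If each correlator is saturated by its lowest state, the residues and exponentials cancel and $g^2(\tau)=g^2$.

The function $F$ is bounded. Its maximum in $\tau_3$ is at $(\tau_1+\tau_2)\tau_3=11\tau_1\tau_2$, where

$$F=\frac{11^{11}}{12^{12}}\,r^3(1-r)^6(1-2r)^2,\qquad r=\frac{\tau_1}{\tau_1+\tau_2}.$$

The maxima in $r$ satisfy $22r^2-19r+3=0$. The higher one is at $r=(19-\sqrt{97})/44$ and gives $F_{\max}=2.424\cdot10^{-5}$.

## Part 3.

It remains to find $\kappa$. A current without derivatives is specified by a wave function in colour, flavour, chirality and spin, antisymmetric in the four quarks. Each bare propagator is proportional to a unitary matrix, so $(\eta,\eta')$ is proportional to the usual scalar product of these wave functions.

In the Feynman gauge, the divergence of a gluon exchange between fields $i$ and $j$ is proportional to $t_i\!\cdot t_j\,(\gamma_\alpha\gamma_\beta)_i(\gamma_\alpha\gamma_\beta)_j$, where $t_i$ are the colour generators. Its spin-independent part combines with the field renormalization into $(\sum t_i)^2=0$; the relative weight is fixed by the non-renormalization of the vector current. The remainder vanishes between a dotted and an undotted field, and is proportional to $\sigma_i\!\cdot\sigma_j$ otherwise. There are no annihilation diagrams. The known value $-2\alpha_s/\pi$ for $\bar qq$ fixes the normalization:

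$$
\hat\delta=-\frac{\alpha_s}{2\pi}H,\qquad H={\sum_{i<j}}'\;t_i\!\cdot t_j\;\sigma_i\!\cdot\sigma_j . \tag{14}
$$

The prime restricts the sum to pairs with the same type of spinor index. Within each of the two groups, $H$ is the colour-magnetic operator of the quark model [17]. For a pair of quarks the Pauli principle gives

$$t_i\!\cdot t_j\,\sigma_i\!\cdot\sigma_j=\tfrac16-P^f_{ij}-\tfrac12P^c_{ij}-\tfrac13P^s_{ij}, \tag{15}$$

where $P^f$, $P^c$ and $P^s$ exchange flavour, colour and spin. Both nucleon currents have $H=2$, which reproduces the known $\delta_n=-\alpha_s/\pi$. The pseudoscalar current has $H=4$.

Let us list the isoscalar currents. It is enough to consider the undotted component, since the other follows by parity. The Pauli principle restricts quarks of one chirality as follows.

- Two quarks have (colour, spin, isospin) equal to $(\bar3,0,0)$, $(\bar3,1,1)$, $(6,1,0)$ or $(6,0,1)$.
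- Three quarks with spin and isospin 1/2 occur once in each of the colours 1, 8 and 10. A pair $q\bar s$ cannot neutralize the 10.
- Four quarks with colour 3 and isospin 0 occur once, with spin 1.

The dotted fields must have total spin zero. This leaves eight currents, which we take orthonormal.

| current | content | structure |
|---|---|---|
| $e_1$ | $q_L^4\,\bar s_R$ | unique |
| $e_2$ | $q_L^2q_R^2\,\bar s_R$ | $(\bar3,0,0)_L\,(\bar3,0,0)_R$ |
| $e_3$ | $q_L^2q_R^2\,\bar s_R$ | $(6,1,0)_L\,(\bar3,0,0)_R$ |
| $e_4$ | $q_L^2q_R^2\,\bar s_R$ | $(\bar3,1,1)_L\,(6,0,1)_R$ |
| $e_5,\ e_6$ | $q_L^3q_R\,\bar s_L$ | $q_L^3$ in colour 1, 8 |
| $e_7,\ e_8$ | $q_Lq_R^3\,\bar s_L$ | $q_R^3$ in colour 1, 8 |

By (15), the three left quarks in $e_5$ and $e_6$ contribute $2$ and $1/2$ to $H$. The pair $q_R\bar s_L$ contributes $4$ and $-1/2$.

In $e_2$ and $e_3$ the right pair contributes 2, and the left pair contributes $2$ and $1/3$. The interaction of the left quarks 1, 2 with the antiquark is

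$$\tfrac12(t_1+t_2)\!\cdot t_s\,(\sigma_1+\sigma_2)\!\cdot\sigma_s+\tfrac12(t_1-t_2)\!\cdot t_s\,(\sigma_1-\sigma_2)\!\cdot\sigma_s .$$

The first term is diagonal, with values $0$ and $\frac12(-\frac53)(-4)=\frac{10}3$. The second is off-diagonal, with spin factor $\sqrt{12}$. Its colour factor is $\sqrt2$, because $t_1\!\cdot t_s$ has eigenvalues $-4/3$ and $1/6$ and mean $-1/3$ in $e_2$, hence variance $1/2$. So

$$
H\big|_{e_2,e_3}=\begin{pmatrix}4&\sqrt6\\ \sqrt6&17/3\end{pmatrix},\qquad He_5=6e_5,\qquad He_6=0 . \tag{16}
$$

Next we expand $\eta_{NK}$. The dotted component of $\eta_n$ is a left pair $(\bar3,0,0)$, labelled 1 and 2, times a right quark 3. The axial current adds quark 4 and $\bar s$. Before quark 4 is antisymmetrized with the others, the squared norm is $n_nn_j/4$, since $\gamma_\nu\hat x\gamma_\mu I_{\mu\nu}(x)=-4\hat x$. Half of it is isoscalar, and this half is shared equally by the right and left parts of $j_\mu$. Each part thus has squared norm $n_nn_j/16$. Antisymmetrization multiplies this by

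$$1-\sum_i\langle P^c_{i4}P^s_{i4}P^f_{i4}\rangle,$$

where the sum runs over the quarks with the chirality of quark 4.

For the right part, quarks 3 and 4 have spin and isospin zero, and $\langle P^c_{34}\rangle=1/3$. The factor is $2/3$ and the state is $e_2$.

For the left part, quarks 1, 2, 4 form a colour singlet or octet with amplitudes $1/3$ and $\sqrt8/3$. Here $\langle P^s_{i4}\rangle=\langle P^f_{i4}\rangle=1/2$, while $\langle P^c_{i4}\rangle$ is $-1$ for the singlet and $1/2$ for the octet. The factors are $3/2$ and $3/4$.

With a suitable choice of phases, the isoscalar part of $\eta_{NK}$ is therefore $\frac14\sqrt{n_nn_j}\,\psi$, where

$$
\psi=\sqrt{\tfrac23}\,e_2+\sqrt{\tfrac16}\,e_5+\sqrt{\tfrac23}\,e_6,\qquad 
\chi\equiv(H-2)\psi=\sqrt{\tfrac83}\,(e_2+e_5-e_6)+2e_3 . \tag{17}
$$

Since $H$ is Hermitian and $(\chi,\chi)=12$, Eq. (13) gives the following. *For any isoscalar spin-1/2 current without derivatives, with $e=\eta_\Theta/\sqrt{n_\Theta}$, and for any Borel parameters,*

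$$
g^2(\tau)=4480\,\alpha_s^2\,|(\chi,e)|^2F\;\le\;53760\,F_{\max}\,\alpha_s^2\approx1.30\,\alpha_s^2 . \tag{18}
$$

*The bound is attained by the current $\chi$. The term vanishes identically only for currents orthogonal to $\chi$.*

Let us apply this to the currents used in earlier work. The scalar–pseudoscalar diquark current of [18], used in [8], is $e_2$. It has $|(\chi,e)|^2=8/3$.

The current of [19], used in [7], is

$$\varepsilon^{abc}\varepsilon^{def}\varepsilon^{gcf}(u^aCd^b)(u^dC\gamma_\mu\gamma_5d^e)\gamma_\mu C\bar s_g .$$

Its $q_L^3q_R$ part differs from that of $\psi$ only in that quarks 3 and 4 are antisymmetric in colour. The singlet and octet amplitudes are then $1/\sqrt3$ and $-\sqrt{2/3}$, which gives $(e_5-e_6)/\sqrt2$. The same count gives its $q_Lq_R^3$ part an equal norm. So again $|(\chi,e)|^2=8/3$. Thus the correlator does not vanish in the chirally symmetric limit for either current.

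Finally, let us ask when chirality does forbid the whole perturbative term. Massless perturbation theory conserves the numbers and isospins of left and right quarks separately. In the sector $q_L^2q_R^2$, the product of $\eta_n$ with an axial or pseudoscalar kaon current always has left or right isospin zero. The other nucleon current $\eta_n'$, of content $q_L^3$ or $q_R^3$, does not reach this sector at all. In $e_4$ both isospins equal 1. Hence its perturbative correlators with all these currents vanish to all orders.

The remaining seven currents can be chosen as eigenvectors of $H$ with definite chiral content. None of them is protected in this way.

- Four lie in the span of $e_2,e_3,e_5,e_6$. By (16) each of them overlaps with $\psi$ and has $H\ne2$. So $\kappa\ne0$ already in the correlator (1).

- Two lie in the span of $e_7,e_8$. Take $\eta_n'$ and the axial current, whose isoscalar product is $e_7$. The three right quarks give $H=2$. Their interaction with $\bar s$ has zero mean in $e_7$, and its mean square is
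$$\tfrac16\sum_{i,j}\big(2\delta_{ij}-\tfrac23\big)\langle\sigma_i\!\cdot\sigma_s\;\sigma_j\!\cdot\sigma_s\rangle=\tfrac16\big(2\cdot15-\tfrac23\cdot9\big)=4 .$$
So $(H-2)e_7=2e_8$, and both eigenvectors have $\kappa\ne0$.

- The last is $e_1$. It is contained in the product of $\eta_n'$ and the pseudoscalar current. The exchange terms in this product are proportional to $\sum_iP^f_{i4}$, which is zero for isospin 0. By (15) the four quarks give $4/3$. The antiquark gives $\sum_i(\frac16-\frac32K_i^c)(1-4K_i^s)$, where $K^c_i$ and $K^s_i$ project the pair $q_i\bar s$ on the colour and spin singlets. The Casimir operators give $\sum K_i^c=4/3$ and $\sum K_i^s=2$. The absence of exchange terms gives $\sum K^c_iK^s_i=1$. So $H=4/3+10/3=14/3$. This differs from $2+4$, and the density (8) is not zero.

*So, of the eight isoscalar currents with definite anomalous dimension and chiral content, exactly one is protected by chirality for every such choice of nucleon and kaon currents.* For the other seven, a factor $\langle\bar qq\rangle$ reflects only the choice of correlator and kinematical structure. The factor $\alpha_s$, in contrast, is present for every current, including those with derivatives.

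To see the size of (18), we sum over the channels $nK^+$ and $pK^0$:

$$\Gamma=\frac{g^2\,|\mathbf p|\,(E_n\mp m)}{2\pi m_\Theta}\qquad\text{for } J^P=\tfrac12^{\pm},$$

where $\mathbf p$ and $E_n$ are the momentum and energy of the nucleon. At $m_\Theta=1.54$ GeV this is $1.05\,g^2$ MeV for positive parity and $53\,g^2$ MeV for negative parity. The largest widths allowed by (18) are then about $1.4\,\alpha_s^2$ MeV and $70\,\alpha_s^2$ MeV. At this order a positive-parity state comes out narrow without any help from chirality.

(These two numbers are leading-order estimates and are not proved bounds on the physical width. Equations (8), (11) and (18) are exact statements about the leading perturbative term. Identifying $g^2(\tau)$ with $g^2$ assumes dominance of the lowest states, and the contribution of higher states depends on our choice of $p_1+p_2$ as the second basis vector. It also neglects power corrections, which are large for five-quark currents [20]. Moreover, the operator expansion does not separate a resonance from $NK$ rescattering. For tetraquarks it has been argued [10] that the whole $\alpha_s$ term belongs to the two-hadron background, in which case the resonance coupling would be of still higher order.)
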